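\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{listings}

\newcommand{\alarm}{\mathsf{alarm}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\data}[1]{\lfloor #1\rfloor}
\newcommand{\PSPACE}{\textsc{Pspace}}

\title{When Is One Slot Enough?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\subtitle{Synchronisability of Communicating Systems, Topology by Topology}
\titlerunning{When Is One Slot Enough?}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
A system of communicating automata is send-synchronisable if replacing rendezvous by unbounded FIFO queues does not change its sequences of sends.
It is synchronisable if, in addition, each sequence leads to the same states once the queues are empty.
Both properties were claimed to be decidable by a test that uses queues with a single slot.
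The published arguments turned out to be flawed, and three of the four resulting problems (two properties, with mailbox or peer-to-peer queues) are now known to be undecidable.

We prove that the fourth problem, synchronisability with mailboxes, is decidable and \PSPACE-complete.
We then determine, for all four problems and every communication topology, whether the test is correct and whether the problem is decidable.
The dividing line has an analogue in choreography amendment, where messages that are added to spread knowledge also rule out interleavings.
We identify the topologies that leave room for this effect, and show that it suffices to encode queue automata.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Message-passing programs are much easier to analyse when every send waits for its receiver.
Finite-state peers that communicate by rendezvous form a finite-state system, whereas peers connected by unbounded FIFO queues can simulate Turing machines~\cite{BZ83}.
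\emph{Synchronisability}~\cite{BB11,BBO12,FBS05} singles out the systems for which the queues make no observable difference.

The notion comes in two versions.
\emph{Send-synchronisability} observes only the sequence of sends.
\emph{Synchronisability} also observes the states of the peers whenever all queues are empty.
Each version is studied with one queue per receiver (\emph{mailbox} semantics) and with one queue per ordered pair of peers (\emph{peer-to-peer} semantics).

A tempting way to check these properties is to compare rendezvous with queues that hold at most one message.
The following system, a renaming of an example by Finkel and Lozes~\cite{FL23}, shows what can go wrong.
\begin{lstlisting}[caption={A system that misbehaves only with two slots.},label={lst:shop}]
client: shop!item; shop!item; bank!pay
bank:   client?pay; shop!paid
shop:   (client?item; client?item; bank?paid)
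      + (bank?paid; client!complaint)
\end{lstlisting}
The client orders two items and pays through the bank, and the shop complains if it sees the payment first.
With one slot, the client cannot pay until the shop has read an item, so there is never a complaint.
With two slots and peer-to-peer queues, the payment can overtake both items.

\subparagraph{Amendment.}
There is a related phenomenon in choreographic programming.
\emph{Amendment} repairs a choreography by inserting \emph{selections}, which are constant messages that tell a process something it could not otherwise know~\cite{CM20}.
Cruz-Filipe and Montesi~\cite{CM23} found that selections also create causal dependencies, so that the amended choreography loses some interleavings.
They recovered a correspondence with the original by extending and permuting executions, and used it to carry Turing completeness over to the repaired choreographies.

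The messages through the bank in \cref{lst:shop} behave like selections.
The shop can \emph{read} the payment before the items, but there is no execution in which they are \emph{sent} in that order.
We show that such missing interleavings are the only reason why one slot can fail to be enough.

\subparagraph{The problem.}
The one-slot test was claimed to be correct for all systems~\cite{BB11,BB16,BBO12}.
Finkel and Lozes~\cite{FL23} showed that the arguments were flawed, proved both properties undecidable for peer-to-peer queues, and validated the test on oriented rings.
Two questions remained.

The first is decidability for mailboxes.
Delpy, Muscholl and Sutre~\cite{DMS25} proved that send-synchronisability is undecidable in this case.
To our knowledge, the question is still open for synchronisability itself, as defined in~\cite{BBO12,FL23}.

The second is which topologies admit the test, or any other algorithm.
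Beyond rings, decidability is known for send-synchronisability on directed trees, and has been conjectured for mailboxes on multitrees~\cite{DLP24}.

\subparagraph{Contribution.}
We answer both questions.
For mailbox synchronisability, the one-slot test is correct on every topology.
The other three problems are governed by a graph pattern that we call a \emph{detour}: a route along which selections can order an input of a peer before another of its messages, without that peer's help.
\Cref{tab:results} gives the classification, in which every condition is necessary and sufficient.
In particular, mailbox send-synchronisability is decidable on all acyclic topologies, which include multitrees.

\begin{table}
\caption{The classification (\cref{thm:main}). A sink is a peer without outgoing channels.}
\label{tab:results}
\begin{tabular}{p{0.25\textwidth}|p{0.28\textwidth}|p{0.36\textwidth}}
\textbf{Problem} & \textbf{The test is correct} & \textbf{The problem is decidable}\\
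\hline
Synchronisability, mailbox & always & always\\
\hline
Send-synchronisability, either semantics & iff no non-sink has a detour & iff no non-sink has a detour\\
\hline
Synchronisability, peer-to-peer & iff no peer has a detour & iff no non-sink has a detour and no sink has two in-neighbours in one strongly connected component
\end{tabular}
\end{table}

\subparagraph{Structure of the paper.}
\Cref{sec:background} fixes the model and some basic tools.
\Cref{sec:mailbox} settles synchronisability for mailboxes.
\Cref{sec:detours} defines detours and validates the tests in their absence, and \cref{sec:amend} obtains undecidability by adding messages along a detour.
\Cref{sec:implications} completes the classification.
Earlier work is compared in \cref{sec:related}, and \cref{sec:conclusion} closes the paper.

\section{Background}
\label{sec:background}

We use the model and the properties of~\cite{FL23}, in a notation centred on the words that each peer executes.

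\subsection{Communicating Systems}

\subparagraph{Syntax.}
A \emph{topology} $G$ is a finite directed graph without self-loops.
Its vertices are \emph{peers} and its edges are \emph{channels}.
A \emph{sink} is a peer without outgoing channels.
An \emph{ancestor} of $p$ is a peer other than $p$ from which there is a directed path to $p$.

A \emph{system on $G$} has a finite set $M$ of messages, each assigned to one channel.
A message on the channel $(q,p)$ is an \emph{output} of $q$ and an \emph{input} of $p$.
Each peer $p$ has a nondeterministic finite automaton over its inputs and outputs, with one initial state and with all states accepting.
We write $\delta_p(h)$ for the set of states reached on the word $h$, and $H_p=\{h\mid\delta_p(h)\neq\emptyset\}$.
For $w\in M^*$, the word $\pi_p(w)$ is the subsequence of inputs and outputs of $p$.

\subparagraph{Semantics.}
Every channel feeds a FIFO queue, which is initially empty.
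In the peer-to-peer semantics, each channel has its own queue.
In the mailbox semantics, all channels into the same peer feed one queue.
Statements that name no semantics hold for both.

An \emph{execution} is a finite interleaving of runs of the peers.
An output transition appends its message to the appropriate queue.
An input transition requires its message to be at the head of the queue, and removes it.
The \emph{trace} of an execution is its sequence of sent messages, and the \emph{history} of a peer is the label of its run.
An execution is \emph{stable} if it ends with all queues empty, \emph{1-bounded} if no queue ever holds two messages, and \emph{synchronous} if every send is immediately followed by the matching receive.

\subsection{Synchronisability}

Let $T$, $T_1$ and $T_0$ be the sets of traces of all, of 1-bounded, and of synchronous executions.
Let $I$, $I_1$ and $I_0$ be the corresponding sets of pairs $(w,\gamma)$, where $w$ is the trace of a stable execution and $\gamma$ is the tuple of states in which it ends.
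Then $T_0\subseteq T_1\subseteq T$ and $I_0\subseteq I_1\subseteq I$, and
\[
T_0=\{w\mid \pi_p(w)\in H_p\text{ for all }p\},\qquad
I_0=\Big\{(w,\gamma)\;\Big|\;\gamma\in\prod_p\delta_p(\pi_p(w))\Big\}.
\]

\begin{definition}
A system is \emph{send-synchronisable} if $T=T_0$, and \emph{synchronisable} if also $I=I_0$.
It passes the \emph{trace test} if $T_1=T_0$, and the \emph{state test} if also $I_1=I_0$.
\end{definition}
Send-synchronisability is called language synchronisability in~\cite{FL23}.
Each property implies that its test is passed.
We call the test \emph{correct on $G$} if the converse holds for all systems on $G$.

\begin{lemma}\label{lem:pspace}
Both tests are decidable in polynomial space.
On every topology with a channel, both properties are \PSPACE-hard.
\end{lemma}
\begin{proof}
Guess a 1-bounded execution step by step.
Store its current states and queues, and the sets $\delta_p(\pi_p(w))$ for its current trace $w$.
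The trace test fails iff one of these sets can become empty.
The state test also fails if, at a point where the queues are empty, some peer is in a state outside its set.
Savitch's theorem gives the upper bound.

For hardness, use a single channel whose sender has one state and may send anything.
Either property holds iff the receiver accepts all words.
Universality is \PSPACE-hard for nondeterministic automata in which all states are accepting~\cite{KRS09}.
\end{proof}

\subsection{Histories}

A peer may read its inputs later than they are sent, or not at all.
For words $h,u$ over the messages of $p$, we write $h\preceq u$ if:
\begin{enumerate}
\item $h$ and $u$ have the same sequence of outputs;
\item for each queue of $p$, the inputs from that queue in $h$ form a prefix of those in $u$; and
\item an input that precedes an output in $h$ also precedes it in $u$, where occurrences are matched according to the first two conditions.
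\end{enumerate}
We write $h\sqsubseteq u$ if moreover $|h|=|u|$.
Note that $h\sqsubseteq u$ implies $hy\sqsubseteq uy$ for every $y$, and that $h\preceq u$ implies $hm\preceq um$ for every output $m$.

\begin{lemma}\label{lem:glue}
Fix $w\in M^*$ and, for each peer $p$, a run labelled $h_p$.
These runs form an execution with trace $w$ iff $h_p\preceq\pi_p(w)$ for all $p$.
The execution is stable iff $h_p\sqsubseteq\pi_p(w)$ for all $p$.
\end{lemma}
\begin{proof}
The conditions are necessary because queues are FIFO and messages are read after they are sent.
Conversely, perform the sends in the order $w$.
Just before each send, let the sender perform the outstanding reads that precede it in its run, and perform all remaining reads at the end.
By conditions 2 and 3, each read finds its message at the head of its queue.
The queues end up empty iff all inputs are read.
\end{proof}

In particular, if $wm\in T$ and $p$ is the sender of $m$, then $hm\in H_p$ for some $h\preceq\pi_p(w)$.

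Call $p$ \emph{coherent} if $\delta_p(h)\subseteq\delta_p(\pi_p(w))$ for all $w\in T_0$ and all $h\sqsubseteq\pi_p(w)$.
By \cref{lem:glue}, a system is synchronisable iff $T=T_0$ and all peers are coherent.
(For necessity, let every peer $s\neq p$ follow $\pi_s(w)$.)

The tests see the effect of postponing a single input.
A \emph{delay} of $u$ is either $u$ itself or a word obtained by one of the rewritings
\[
u=xayz\;\mapsto\;xyaz\qquad\text{and}\qquad u=xay\;\mapsto\;xy,
\]
where $a$ is an input and $y$ contains no input from the queue of $a$.

\begin{lemma}\label{lem:delay}
Let $w\in T_0$, and let $h$ be a delay of $\pi_p(w)$.
\begin{enumerate}
\item If $T_1=T_0$ and $hm\in H_p$ for an output $m$ of $p$, then $wm\in T_0$.
\item If $I_1=I_0$ and $|h|=|\pi_p(w)|$, then $\delta_p(h)\subseteq\delta_p(\pi_p(w))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ follow any run on $h$, and let each $s\neq p$ follow a run on $\pi_s(w)$.
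Send in the order $w$, and read every message immediately, except for the postponed input $a$.
This one is read right after $p$ completes $y$, or never.
Nothing enters its queue while it waits, so the execution is 1-bounded.
For point~1, choose a run that can continue with $m$, and send $m$.
Its queue belongs to another peer and is empty, so $wm\in T_1$.
For point~2, the execution is stable, so its outcome lies in $I_1=I_0$.
\end{proof}

\subsection{Queue Automata}

Let $A$ be an alphabet and $B=\{\bar a\mid a\in A\}$ a disjoint copy.
We read $\bar a$ as ``enqueue $a$'' and $a$ as ``dequeue $a$''.
A word over $A\cup B$ is \emph{valid} if, in each of its prefixes, the dequeued sequence is a prefix of the enqueued sequence.
It is undecidable whether a regular language contains a valid word; the message reception problem, proved undecidable in~\cite[Section~3.1]{FL23}, is a special case.

A language $K$ is \emph{padded} if $\varepsilon\notin K$ and every nonempty prefix of a word of $K$ has more letters from $B$ than from $A$.

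\begin{lemma}\label{lem:queue}
It is undecidable whether a padded regular language $K$ contains a valid word.
A word of such a $K$ is valid iff its enqueued and dequeued sequences are prefixes of a common word.
\end{lemma}
\begin{proof}
Take any finite automaton over $A\cup B$, and add a fresh letter $c$ to $A$.
Replace each transition on $a\in A$ by a path labelled $\bar c\,a$, add a cycle labelled $\bar c\,c$ at each original state, and start with an extra $\bar c$.
The new language is padded.
Erasing $c$ and $\bar c$ from a valid new word gives a valid old word.
Conversely, a valid old word is simulated by using the cycles, before each dequeue, to move leading copies of $c$ to the back of the queue.
The second claim holds because no prefix has more dequeues than enqueues.
\end{proof}

\section{Mailboxes}
\label{sec:mailbox}

With mailboxes, the trace test is incorrect in general~\cite{FL23}.
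We first look at a counterexample of this kind, to see why it does not get past the state test.

\begin{example}\label{ex:mailbox}
Peer $q$ sends $a$ twice to $p$, and then $c$ to $t$.
Peers $p$ and $t$ accept all inputs at all times.
Peer $p$ may send $b$ to $t$ once, at any moment.
Peer $t$ may send $\ok$ to $p$ if its first two inputs were $c$ and $b$, in this order.
Finally, $p$ may send $\alarm$ to $t$ after the history $b\,a\,a\,\ok$.

An alarm requires both copies of $a$ to be waiting when $b$ is sent.
Thus $a\,a\,c\,b\,\ok\,\alarm$ lies in $T\setminus T_1$.
All traces without $\alarm$ are in $T_0$, so the trace test is passed.
The state test is not.
Since $aba$ and $aab$ are in $T_0$, \cref{lem:delay} would give $\delta_p(baa)\subseteq\delta_p(aba)\subseteq\delta_p(aab)$, and $p$ could then send $\alarm$ after $a\,a\,b\,\ok$.
\end{example}

The message $\ok$ is a selection that rules out the intermediate order $aba$, but only from the moment it is sent.
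States allow us to cut the execution before that moment, reorder the shorter execution, and put the rest back.
This works in general.

\begin{theorem}\label{thm:mailbox}
In the mailbox semantics, every system that passes the state test is synchronisable.
\end{theorem}
\begin{proof}
We use the following way of cutting and extending a trace.
\begin{quote}
$(\dagger)$ If $x\in T_0$, the word $y$ consists of outputs of $p$, and $g\preceq\pi_p(x)y$ for some $g\in H_p$, then $xy\in T$.
\end{quote}
This follows from \cref{lem:glue}: $p$ follows $g$, and each $s\neq p$ follows $\pi_s(x)\preceq\pi_s(xy)$.

We prove by induction on $|w|$ that every $w\in T$ satisfies
(i)~$w\in T_0$, and
(ii)~$\delta_p(h)\subseteq\delta_p(\pi_p(w))$ for all $p$ and all $h\sqsubseteq\pi_p(w)$.
Both are trivial for the empty word.

For (i), let $w=w_0m$, where $m$ is an output of $p$.
Then $w_0\in T_0$ by induction, and $hm\in H_p$ for some $h\preceq\pi_p(w_0)$.
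If $h\sqsubseteq\pi_p(w_0)$, then (ii) for $w_0$ gives $\pi_p(w_0)m\in H_p$, and $w\in T_0$ by \cref{lem:delay}.

Otherwise, $h$ leaves some input unread.
Write $w_0=xaz$, where $a$ is the last message addressed to $p$, and let $y=\pi_p(z)$, which consists of outputs of $p$.
Since $p$ has a single queue, this last input is unread.
Hence $hm\preceq\pi_p(x)ym$, and $xym\in T$ by $(\dagger)$.
This trace is shorter than $w$, so it lies in $T_0$, and $\pi_p(x)ym\in H_p$.
As $\pi_p(x)y$ is a delay of $\pi_p(w_0)=\pi_p(x)ay$, \cref{lem:delay} gives $w\in T_0$.

For (ii), we may assume that $h\in H_p$.
If $w$ contains no input of $p$, then $h=\pi_p(w)$.
Otherwise write $w=xaz$, where $a$ is the last message addressed to $p$.
Since $p$ has a single queue, $a$ is also the last input in $h$.
The outputs that follow $a$ in $h$ also follow it in $w$, so we can write
\[
h=g\,a\,y_2,\qquad \pi_p(w)=\pi_p(x)\,a\,y_1y_2,\qquad g\sqsubseteq\pi_p(x)\,y_1,
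\]
where $y_1$ and $y_2$ consist of outputs.
By $(\dagger)$, $xy_1\in T$.
This trace is shorter than $w$, so $\delta_p(g)\subseteq\delta_p(\pi_p(x)y_1)$.
Therefore
\[
\delta_p(h)\subseteq\delta_p(\pi_p(x)\,y_1\,a\,y_2)\subseteq\delta_p(\pi_p(w)),
\]
where the last inclusion follows from (i) and \cref{lem:delay}.
\end{proof}

\section{Detours}
\label{sec:detours}

The proof of \cref{thm:mailbox} needs both the comparison of states and the single queue.
If either is missing, the answer depends on whether the other peers can rule out an order of the messages of $p$.

\subsection{Definition}

Let $e$ and $e'$ be channels incident with a peer $s$.
We say that $s$ \emph{orders $e$ before $e'$} if $e'$ leaves $s$, or if $e$ and $e'$ feed the same queue of $s$.
These are the pairs that matter in the definition of $\preceq$: if $s$ handles a message on $e$ before one on $e'$, then the two are sent in that order.

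\begin{definition}
A \emph{detour at $p$} is a sequence of channels $e_0,\ldots,e_n$ such that:
\begin{enumerate}
\item $e_0$ enters $p$;
\item $e_n$ is incident with $p$ and does not feed the same queue as $e_0$; and
\item for $1\le j\le n$, some ancestor $s_j$ of $p$ orders $e_{j-1}$ before $e_j$.
\end{enumerate}
\end{definition}
Recall that $p$ is not its own ancestor.
The notion depends on the semantics, and can be checked in polynomial time by a graph search over the channels.

\begin{example}
In \cref{lst:shop}, the channels (client, shop), (client, bank), (bank, shop) form a peer-to-peer detour at the shop.
In \cref{ex:mailbox}, the channels $(q,p),(q,t),(p,t)$ form a mailbox detour at $p$, with $s_1=q$ and $s_2=t$.
\end{example}

\subsection{Syntactic Properties}

In a shortest detour at $p$, the channels are distinct and none of $e_1,\ldots,e_{n-1}$ is incident with $p$.
Indeed, such a channel could serve as the start of the detour if it feeds the queue of $e_0$, and as its end otherwise.

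\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item In the peer-to-peer semantics, $p$ has a detour iff there are a channel $(q,p)$ and another simple directed path from $q$ to $p$.
\item In the mailbox semantics, if $p$ has a detour, then $p$ has a channel to one of its ancestors, and that ancestor has at least two incoming channels.
\end{enumerate}
\end{lemma}
\begin{proof}
For point~1, the channel $(q,p)$ followed by the channels of the path is a detour.
Conversely, take a shortest detour with $e_0=(q,p)$.
Distinct channels have distinct queues, so $e_j$ leaves $s_j\neq p$ for each $j\geq1$, and $s_j$ is an endpoint of $e_{j-1}$.
Hence $s_n$ is reachable from $q$ without visiting $p$.
Moreover $e_n=(s_n,p)$ and $s_n\neq q$.

For point~2, take a shortest detour.
The channel $e_n$ must leave $p$, so it does not leave $s_n$.
Thus $e_{n-1}$ and $e_n$ are distinct channels into $s_n$.
\end{proof}

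\subsection{Semantic Properties}

Without a detour, the gap between a history and a trace can be closed one delay at a time, and every intermediate order occurs in some trace.

\begin{lemma}\label{lem:interpolate}
Suppose that $p$ has no detour.
Let $w\in T_0$ and $h\in H_p$ with $h\preceq\pi_p(w)$, and assume that all words of $T$ of length at most $|w|$ are in $T_0$.
Then there are $w=w_0,w_1,\ldots,w_N$ in $T_0$ such that $\pi_p(w_N)=h$ and each $\pi_p(w_{i+1})$ is a delay of $\pi_p(w_i)$.
\end{lemma}
\begin{proof}
Let $u=\pi_p(w)\neq h$.
We construct $w'\in T$ such that $|w'|\le|w|$, $\pi_p(w')$ is a delay of $u$, and $h\preceq\pi_p(w')$.
Then $w'\in T_0$, and we can iterate.
Let $g$ be the longest common prefix of $h$ and $u$.

If $g=h$, then $u$ ends with an input that is unread in $h$.
Let $w'$ be the prefix of $w$ before that input.

Otherwise $h$ begins with $gc$ for some message $c$.
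Then $u$ begins with $gdc$, where $c$ is the matching occurrence and $d\neq\varepsilon$.
The word $d$ contains no output, by condition~1 of $\preceq$ if $c$ is an output and by condition~3 if it is an input.
By condition~2, it contains no input from the queue of $c$.
Let $a$ be the last letter of $d$.
Exchanging $a$ and $c$ gives a delay $u'$ of $u$, and $h\preceq u'$ because $a$ does not precede $c$ in $h$.

Write $w=x\,a\,y\,c\,z$ with $\pi_p(y)=\varepsilon$.
Let $F$ be the least set of channels that contains the channel of $a$, and that contains $e'$ whenever an ancestor of $p$ orders some $e\in F$ before $e'$.
Since there is no detour, the channel of $c$ is not in $F$.
Let $y_2$ be the subsequence of $y$ on channels in $F$, let $y_1$ be the rest, and put
\[
w''=x\,y_1\,c\,a\,y_2\,z .
\]
Then $\pi_p(w'')=u'$.
Whenever two messages change order, the one that came first is on a channel in $F$ and the other is not.
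No ancestor $s$ of $p$ orders the former channel before the latter, so $\pi_s(w)\sqsubseteq\pi_s(w'')$.

Obtain $w'$ from $w''$ by erasing all messages whose sender is neither $p$ nor an ancestor of $p$.
These messages are not addressed to $p$ or to its ancestors, so the projections on those peers do not change.
Now apply \cref{lem:glue}: $p$ follows $h$, each ancestor $s$ follows $\pi_s(w)$, and all other peers do nothing.
This gives $w'\in T$.

The iteration terminates, because each step decreases $(|u|-|g|,|d|)$ lexicographically, where $|d|=0$ in the first case.
\end{proof}

\begin{theorem}\label{thm:free}
Suppose that no non-sink has a detour.
\begin{enumerate}
\item A system that passes the trace test is send-synchronisable.
\item In a system that passes the state test, every peer without a detour is coherent.
\end{enumerate}
\end{theorem}
\begin{proof}
For point~1, suppose that $wm$ is a shortest word in $T\setminus T_0$.
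The sender $p$ of $m$ is not a sink, and $hm\in H_p$ for some $h\preceq\pi_p(w)$.
Take $w_0,\ldots,w_N$ from \cref{lem:interpolate}.
Since $\pi_p(w_N)=h$, \cref{lem:delay} gives $w_Nm\in T_0$.
If $w_{i+1}m\in T_0$, then $\pi_p(w_{i+1})m\in H_p$, and the same lemma gives $w_im\in T_0$.
Hence $wm\in T_0$, a contradiction.

For point~2, we have $T=T_0$ by point~1.
Let $w\in T_0$ and $h\in H_p$ with $h\sqsubseteq\pi_p(w)$, and apply \cref{lem:interpolate}.
All the words $\pi_p(w_i)$ have length $|h|$, so \cref{lem:delay} gives
$\delta_p(h)=\delta_p(\pi_p(w_N))\subseteq\cdots\subseteq\delta_p(\pi_p(w_0))$.
\end{proof}

\section{Amendment}
\label{sec:amend}

We now show that a single detour at a non-sink $p$ causes undecidability.
Fix a padded regular language $K$ over $A\cup B$.

The idea is to let $p$ run the automaton for $K$, sending $\bar a$ to enqueue and receiving $a$ to dequeue.
The sender of the letters of $A$ simply guesses them.
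If the letters are sent in the order $a_1\bar a_1a_2\bar a_2\cdots$, then all guesses are right and $p$ is working with a true queue.
When it accepts, it sends an alarm that no synchronous execution can match.

All other alarms must be made harmless.
If a guess is wrong, or if the guesses run ahead, then $p$ can notice this by reading promptly, and we allow it to send the alarm for that reason too.
The remaining case is that a guess is sent too late.
We rule it out by amending the system with selections along the detour.
The topology need not allow acknowledgements, so the peers cannot keep each other in step.
It will be enough to control the direction of the \emph{first} departure from lockstep.

\subsection{Definition}

Take a shortest detour at $p$, together with its peers $s_j$.
In the mailbox semantics, its last channel leaves $p$.
In the peer-to-peer semantics, its last channel enters $p$, and we append a channel that leaves $p$, with $p$ itself as the ordering peer.
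In both cases, call the result $e_0,\ldots,e_n$ and $s_1,\ldots,s_n$.
Thus $e_0$ enters $p$, $e_n$ leaves $p$, and no $e_j$ with $j\geq1$ feeds the queue of $e_0$.

An index $j\geq1$ is \emph{active} if $e_j$ leaves $s_j$, and \emph{passive} otherwise.
For passive $j$, the channels $e_{j-1}$ and $e_j$ feed the same queue of $s_j$, and $s_j$ is an ancestor of $p$.
Passive indices occur only in the mailbox semantics.

\subparagraph{Messages.}
The channel $e_0$ carries $C_0=A$.
The channel $e_n$ carries $C_n=B$ and a message $\alarm$.
We add the following fresh selections.
\begin{itemize}
\item For $0<j<n$, a message $t_j$ on $e_j$. We put $C_j=\{t_j\}$.
\item For each passive $j$, a message $\fin_j$ on $e_j$, and messages $\ok_{j,1},\ldots,\ok_{j,\ell_j}$ on the successive channels of a simple path from $s_j$ to $p$.
\end{itemize}

Write $\data{h}$ for the projection of $h$ on $A\cup B$, and let $D=\{a\bar a\mid a\in A\}^*$.
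We use three regular properties of a word $h$.
\begin{itemize}
\item It is \emph{$j$-safe} if its projection on $C_{j-1}\cup C_j$ has no prefix in $(C_{j-1}C_j)^*C_j$.
\item It is \emph{spoilt} if $\data{h}$ has a prefix $dac$ with $d\in D$, $a\in A$ and $c\in(A\cup B)\setminus\{\bar a\}$.
\item It is \emph{accepting} if $\data{h}\in KA^*$ and $h$ contains $\ok_{j,\ell_j}$ for every passive $j$.
\end{itemize}

\subparagraph{Peers.}
Every peer accepts every input at all times.
A peer with history $h$ may send a message exactly when the following \emph{guard} holds.
\begin{center}
\begin{tabular}{l|l}
\textbf{Message} & \textbf{Guard}\\
\hline
$a\in A$, or $\fin_j$ & always true\\
$c\in C_j$, for active $j$ & $hc$ is $j$-safe\\
$c\in C_j$, for passive $j$ & $h$ does not contain $\fin_j$\\
$\ok_{j,1}$ & $h$ has a $j$-safe prefix that ends with $\fin_j$\\
$\ok_{j,i+1}$ & $h$ contains $\ok_{j,i}$\\
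$\alarm$ & $h$ is spoilt or accepting
\end{tabular}
\end{center}
This effectively defines a prefix-closed regular language $H_s$ for each peer $s$.

As the automaton of $s$, we take the saturated residual automaton of $H_s$ (cf.~\cite{DLT02}).
Its states are the nonempty residuals $x^{-1}H_s=\{y\mid xy\in H_s\}$, and its initial state is $H_s$.
It has a transition on $m$ from $R$ to $R'$ whenever $R'\subseteq m^{-1}R$.
For $h\neq\varepsilon$, the set $\delta_s(h)$ therefore consists of the nonempty residuals included in $h^{-1}H_s$.
In particular, the language of the automaton is $H_s$.
We call the resulting system $S_K$.

\subsection{Syntactic Properties}

A property of the words of a peer is \emph{monotone} if it passes from $h$ to $u$ whenever $h\preceq u$.

\begin{lemma}\label{lem:monotone}
Being spoilt is monotone for $p$, and the guards of all messages other than $\alarm$ are monotone.
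\end{lemma}
\begin{proof}
Let $h\preceq u$, and project both words on one class of inputs from a single channel and one class of outputs.
If the projections differ at some position, then at the first such position $h$ has an output and $u$ has an input.
Indeed, conditions 1 and 2 of $\preceq$ exclude two different letters of the same kind, and condition~3 excludes an input in $h$ against an output in $u$.

Suppose that $h$ is spoilt, with witness $dac$.
The word $\data{u}$ is at least as long as $\data{h}$.
Either it begins with $dac$, or it first differs from $dac$ by having an input in place of an output.
Every output in $dac$ comes directly after a prefix in $DA$, so $u$ is spoilt in both cases.

Let $j$ be active.
Since $hc\preceq uc$, it suffices to show that $j$-safety is monotone for $s_j$.
This is clear if $C_{j-1}$ consists of outputs of $s_j$.
Otherwise, suppose that the projection of $u$ begins with $g\in(C_{j-1}C_j)^*C_j$.
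The projection of $h$ has the same outputs, so it is not a proper prefix of $g$.
Either it begins with $g$, or it first differs from $g$ by having an output in place of an input.
Every input in $g$ comes directly after a prefix in $(C_{j-1}C_j)^*$, so $h$ is not $j$-safe in either case.

Each remaining guard either depends only on the outputs, or depends only on the inputs from one queue and is preserved when further inputs follow.
\end{proof}

The next lemma is the purpose of the selections: the local checks compose along the detour.

\begin{lemma}\label{lem:compose}
If $w$ is $j$-safe for all $1\le j\le n$, then $w$ is spoilt or $\data{w}$ is a prefix of a word of $D$.
\end{lemma}
\begin{proof}
Otherwise, $w$ has a prefix $x$ with $\data{x}\in DB$.
For a prefix $y$ of $x$, let $\Delta_j(y)$ be its number of letters from $C_{j-1}$ minus its number of letters from $C_j$.
The sum $\Delta(y)=\sum_j\Delta_j(y)$ is the number of letters from $A$ minus the number from $B$.
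Thus $\Delta(y)\le1$ for all $y$, and $\Delta(x)=-1$.

Since $\Delta(x)<0$, there is a shortest $y$ for which some $\Delta_j(y)$ lies outside $\{0,1\}$.
By $j$-safety, the first value of any $\Delta_j$ outside $\{0,1\}$ is $2$.
So all the $\Delta_j(y)$ are nonnegative and one of them is $2$, which contradicts $\Delta(y)\le1$.
\end{proof}

\subsection{Semantic Properties}

\begin{lemma}\label{lem:yes}
If $K$ contains a valid word, then $S_K$ is not send-synchronisable.
\end{lemma}
\begin{proof}
Let $v\in K$ be valid, with enqueued sequence $a_1\cdots a_k$; note that $k\geq1$.
Put
\[
w=\prod_{i=1}^{k}\big(a_i\,t_1\cdots t_{n-1}\,\bar a_i\big)\;\cdot\prod_{j\text{ passive}}\big(\fin_j\,\ok_{j,1}\cdots\ok_{j,\ell_j}\big).
\]
All prefixes of $w$ are $j$-safe for all $j$, and every guard holds along the projections of $w$.
Hence $w\in T_0$.
Let $u=\pi_p(w)$.
It is not spoilt, since $\data{u}\in D$.
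It is not accepting, since $\data{u}$ starts with a letter of $A$ and $K$ is padded.
Therefore $w\,\alarm\notin T_0$.

In $v$, each dequeue comes after the matching enqueue.
So, within the part of $u$ that comes from the first product, we can move the letters of $A$ to the right, keeping their order, to obtain a word $h$ with $\data{h}\in vA^*$.
That part has no other inputs from the queue of $e_0$, so $h\sqsubseteq u$.
The guards of the outputs in $h$ do not mention $A$, so $h\in H_p$.
As $h$ is accepting, $h\,\alarm\in H_p$, and $w\,\alarm\in T$ by \cref{lem:glue}.
\end{proof}

\begin{lemma}\label{lem:no}
If $K$ contains no valid word, then $S_K$ is send-synchronisable.
In the peer-to-peer semantics, it is also synchronisable.
\end{lemma}
\begin{proof}
We first prove the following claim.
\begin{quote}
$(\ast)$ If $w\in T_0$ and some $h\preceq\pi_p(w)$ is accepting, then $\pi_p(w)$ is spoilt.
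\end{quote}
For active $j$, the word $w$ is $j$-safe because $\pi_{s_j}(w)\in H_{s_j}$.
For passive $j$, the word $w$ contains $\ok_{j,\ell_j}$, and hence $\ok_{j,1}$.
So $w$ has a $j$-safe prefix that ends with $\fin_j$.
No letter of $C_j$ comes later, and again $w$ is $j$-safe.

If $\pi_p(w)$ is not spoilt, then $\data{w}$ is a prefix of a word of $D$, by \cref{lem:compose}.
Write $\data{h}\in vA^*$ with $v\in K$.
The enqueued and dequeued sequences of $v$ are then both prefixes of the projection of $w$ on $A$.
By \cref{lem:queue}, $v$ is valid, contrary to our assumption.
This proves $(\ast)$.

We show $T\subseteq T_0$ by induction on length.
Let $wm\in T$ with $w\in T_0$, and let $s$ be the sender of $m$.
Some $h\preceq\pi_s(w)$ satisfies the guard of $m$.
By \cref{lem:monotone} and $(\ast)$, so does $\pi_s(w)$.
The receiver accepts every input, so $wm\in T_0$.

Now assume the peer-to-peer semantics, so that all indices are active.
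Let $w\in T_0$ and $h\sqsubseteq u=\pi_s(w)$.
By our choice of automata, coherence follows if $hy\in H_s$ implies $uy\in H_s$.
The outputs in $u$ satisfy their guards, since $w\in T_0$.
Consider a prefix $y'm$ of $y$, where $m$ is an output.
Then $hy'$ satisfies the guard of $m$, and $hy'\sqsubseteq uy'$.
By \cref{lem:monotone}, the only case to check is that $s=p$, $m=\alarm$ and $\data{hy'}\in KA^*$.
There are three possibilities.
\begin{itemize}
\item If $\data{h}=\varepsilon$, then $\data{u}=\varepsilon$, and $uy'$ is accepting.
\item If $\data{h}\in KA^*$, then $u$ is spoilt by $(\ast)$.
\item Otherwise, $\data{h}$ is a nonempty prefix of a word of $K$.
Then $h$, and hence $u$, has more letters from $B$ than from $A$.
So $\data{u}$ is not a prefix of a word of $D$.
As $w$ is $j$-safe for all $j$, the word $u$ is spoilt by \cref{lem:compose}.
\end{itemize}
In the last two cases $uy'$ is spoilt as well, so the guard holds.
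\end{proof}

Together with \cref{lem:queue}, these two lemmas give the result of this section.

\begin{theorem}\label{thm:undecidable}
If a non-sink of $G$ has a detour, then send-synchronisability is undecidable for systems on $G$.
In the peer-to-peer semantics, so is synchronisability.
\end{theorem}

\section{Implications for Topologies}
\label{sec:implications}

One case is left: peer-to-peer synchronisability when only sinks have detours.
A sink has no influence on traces, but its states are observed.
Here the correctness of the test and the decidability of the problem come apart.
The next three lemmas assume the peer-to-peer semantics.
For a sink, $h\sqsubseteq u$ just says that $h$ and $u$ agree on each channel.

\begin{lemma}\label{lem:sink-test}
If any peer of $G$ has a detour, then the state test is not correct on $G$.
\end{lemma}
\begin{proof}
We adapt \cref{lst:shop}.
Take the channel $(q,p)$ and the path given by \cref{lem:shape}.
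Peer $q$ sends $a$ twice to $p$, and then sends one message along the path.
Each inner peer forwards it once, and it reaches $p$ as $c$.
The automaton of $p$ has two branches, labelled $aac$ and $caa$, that share only their initial state.
Every trace is a prefix of one fixed word, which is in $T_0$.
In a 1-bounded execution, $p$ reads an $a$ before $c$ is sent, so it stays in the first branch, and the state test is passed.
With two slots, a stable execution reaches the end of the second branch.
\end{proof}

\begin{lemma}\label{lem:sink-undecidable}
If a sink $p$ has two in-neighbours $q,r$ in the same strongly connected component, then synchronisability is undecidable on $G$.
\end{lemma}
\begin{proof}
Let $K$ be padded and regular.
Put $A$ on $(q,p)$ and $B$ on $(r,p)$, and fix a closed walk from $q$ through $r$.
In each round, $q$ chooses $a\in A$, sends it to $p$, and sends a token labelled $a$ along the walk, with distinct messages for distinct steps.
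At one fixed visit of the token, $r$ sends $\bar a$ to $p$ before passing the token on.
The next round starts when the walk is complete.
These peers are deterministic, and send only while they hold the token.
Thus every trace $w$ is a prefix of a sequence of rounds, and in a stable execution each $s\neq p$ has history $\pi_s(w)$.
The words $\pi_p(w)$ are exactly the prefixes of words of $D$.

For $p$, take a trim automaton for $K$ with an initial state that has no incoming transitions, and a single final state $f$ that has no outgoing ones.
Add loops on $A$ at $f$.
Add a state $\top$ that is reached, on every letter, from itself and from the initial state.
Then make all states accepting.

Now $p$ accepts every word, so $T=T_0$.
A nonempty $u=\pi_p(w)$ starts with a letter of $A$, so $\delta_p(u)=\{\top\}$.
Synchronisability therefore fails iff, for such a $u$, some $h\sqsubseteq u$ reaches a state other than $\top$.
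As $h$ has at least as many letters from $A$ as from $B$, that state can only be $f$, which means that $h\in KA^*$.
By \cref{lem:queue}, such $h$ and $u$ exist iff $K$ contains a valid word.
\end{proof}

\begin{lemma}\label{lem:sink-decidable}
Suppose that no non-sink has a detour, and that the in-neighbours of each sink lie in distinct strongly connected components.
Then synchronisability is decidable on $G$.
\end{lemma}
\begin{proof}
Run the state test, and reject if it fails.
Otherwise $T=T_0$ and all non-sinks are coherent, by \cref{thm:free}.
It remains to decide the coherence of each sink $p$.

Order the components of $G$ topologically, and let $\sort$ sort a word stably by the components of the senders.
Sorting preserves the order on each channel and among the outputs of each peer.
It also keeps an input of a peer before its later outputs.
Hence $\pi_s(w)\sqsubseteq\pi_s(\sort(w))$ for all $s$, and $T_0=T$ is closed under $\sort$ by \cref{lem:glue}.
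So is the regular language $P=\pi_p(T_0)$.
By our assumption on in-neighbours, words of $p$ satisfy $h\sqsubseteq u$ iff $\sort(h)=\sort(u)$.

For a state $f$ of $p$, let $X_f=\{h\mid f\in\delta_p(h)\}$.
We claim that $p$ is coherent iff, for all $f$,
\[
X_f\cap\sort^{-1}(P)\subseteq\sort^{-1}(X_f)
\qquad\text{and}\qquad
P\cap\sort^{-1}(X_f)\subseteq X_f .
\]
The two inclusions are the cases $u=\sort(h)$ and $h=\sort(u)$ of coherence.
Conversely, let $u\in P$, $h\sqsubseteq u$ and $h\in X_f$.
Then $\sort(h)=\sort(u)\in P$.
The first inclusion gives $\sort(u)\in X_f$, and the second gives $u\in X_f$.

Finally, $\sort^{-1}$ effectively preserves regularity.
Given an automaton, record for each channel the relation on states induced by the messages read on that channel, and compose these relations in sorted order at the end.
The inclusions are therefore decidable.
\end{proof}

We can now state the classification announced in \cref{tab:results}.

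\begin{theorem}\label{thm:main}
Let $G$ be a topology with at least one channel.
\begin{enumerate}
\item In the mailbox semantics, the state test is correct on $G$, and synchronisability is \PSPACE-complete.
\item In either semantics, if no non-sink has a detour, then the trace test is correct on $G$ and send-synchronisability is \PSPACE-complete.
Otherwise, the test is not correct and the problem is undecidable.
\item In the peer-to-peer semantics, the state test is correct on $G$ iff no peer has a detour.
Synchronisability is decidable iff no non-sink has a detour and no sink has two in-neighbours in the same strongly connected component.
\end{enumerate}
\end{theorem}
\begin{proof}
Point~1 follows from \cref{thm:mailbox,lem:pspace}.
Point~2 follows from \cref{thm:free,thm:undecidable,lem:pspace}, since a correct test would decide the problem.
The first claim of point~3 follows from \cref{thm:free,lem:sink-test}, and the second from \cref{thm:undecidable,lem:sink-undecidable,lem:sink-decidable}.
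\end{proof}
The polynomial-space bounds also hold when the topology is part of the input.

\begin{example}
For send-synchronisability, neither semantics is uniformly easier than the other.
By \cref{lem:shape}, the mailbox problem is decidable on every acyclic topology.
The peer-to-peer problem is undecidable on the acyclic topology with channels $(q,p)$, $(q,r)$, $(r,p)$ and $(p,s)$.

The situation is reversed on connected topologies in which every channel has an opposite one.
There, the peer-to-peer problem is decidable iff the underlying undirected graph is a tree.
The mailbox problem is decidable iff there are at most two peers, because two neighbours $p,r$ of a peer $q$ give the detour $(q,p),(q,r),(r,q),(p,q)$.
\end{example}

\section{Related Work}
\label{sec:related}

Our results build most directly on those of Finkel and Lozes~\cite{FL23}.
Their undecidability proof simulates a queue automaton on a particular topology with three peers, using the third peer to relay commands and acknowledgements.
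We keep their source problem, and \cref{lem:sink-test} is a variation on their example.
The reduction in \cref{sec:amend} needs no acknowledgements, which is why it applies to every detour at a non-sink.
The correctness of the tests on oriented rings is a special case of \cref{thm:free}.

The statement of \cref{thm:mailbox} was claimed by Basu, Bultan and Ouederni~\cite{BBO12}, with an argument that~\cite{FL23} showed to be flawed.
Our contribution there is a proof.
The theorem does not conflict with the failure of the trace test or with the undecidability result of~\cite{DMS25}, since these concern traces alone; \cref{ex:mailbox} shows the difference.
The latter work also decides send-synchronisability for 1-schedulable mailbox systems, which restricts behaviours instead of topologies.

Di Giusto, Laversa and Peters~\cite{DLP24} decide send-synchronisability on directed trees by computing the contents of the queues, and expect their method to extend to multitrees.
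\Cref{thm:main} shows that the trace test already suffices on these topologies.
They also prove undecidability for automata with designated accepting states, a variant that we do not treat.

The use of selections to pass on knowledge, and the observation that they remove interleavings, come from choreography amendment~\cite{CM20,CM23}.
We borrow this terminology for messages with a similar effect, but none of the formal results.
The order $\preceq$ is a local form of the ``prepone'' operation on conversations~\cite{BFHS03}.

Topologies have been classified before according to the decidability of reachability~\cite{CS08,CHS14,LMP08}.
The word ``synchronisability'' is also used for a different property, namely that executions can be rescheduled into rounds~\cite{BEJQ18,DMS24}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that synchronisability is decidable for mailbox systems, and we have classified all topologies for both properties under both semantics.
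For send-synchronisability there is nothing between the two extremes: on each topology, either one slot is enough or no algorithm exists.

The boundary is set by an analogue of the side effect of selections that was observed for choreography amendment.
If other peers can order the messages of a non-sink and inform it, then checking its traces can encode a queue automaton.
If they cannot, then every long delay is a sequence of short ones.

Two directions remain.
We have not determined the exact complexity of the cases covered only by \cref{lem:sink-decidable}.
Also, our proofs are on paper, and the history of this problem makes them natural candidates for mechanisation.

\end{document}
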